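\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\abrd}{\operatorname{abrd}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Algebraic central division algebras]{On algebraic central division
algebras over uncountable fields of finite absolute Brauer $p$-dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field of finite absolute Brauer $p$-dimension for every prime
$p$, and let $R$ be an algebraic central division $K$-algebra. Chipchakov has
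conjectured, for virtually perfect $K$, that $R$ contains a tensor product of
central subalgebras $R_p$ of finite $p$-power degrees into which all
finite-dimensional subalgebras of $R$ embed. We prove this for every
uncountable $K$, and for every $K$ when $R$ has linearly bounded degree. No
Henselian valuation, arithmetic condition or virtual perfectness is needed.
The algebra $R_p$ is obtained from a Brauer class, which we attach to $R$ by
means of a multiplicative norm. We also determine the exact condition on the
ground field for the existence of $R_p$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Algebras are associative and unital, and subalgebras and homomorphisms respect
the unit. We write $\PP$ for the set of primes and $\nu_p(n)$ for the exponent
of $p\in\PP$ in an integer $n>0$. Given a field $K$, let $s(K)$ be the class of
finite-dimensional central simple $K$-algebras, and $d(K)$ the class of
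division algebras in $s(K)$. The class of $B\in s(K)$ in the Brauer group
$\Br(K)$ is denoted by $[B]$, and its component in the $p$-primary part
$\Br(K)_p$ by $[B]_p$. For a $K$-algebra $A$ and a field extension $E/K$, we
put $A_E=A\otimes_KE$. The centralizer of a subset $S\subseteq A$ is $C_A(S)$.
A simple Artinian ring $A$ has the form $M_n(D)$ for a division ring $D$; we
put $l(A)=n$ and $U(A)=D$.

By a theorem of Brauer, an algebra in $d(K)$ is a tensor product of central
subalgebras whose degrees are powers of distinct primes. Chipchakov \cite{Ch2}
has conjectured an extension of this theorem to algebraic central division
algebras of arbitrary dimension, over virtually perfect fields of finite
absolute Brauer $p$-dimensions. He proves it over $m$-local fields whose last
residue field is virtually perfect and of arithmetic type, and for algebras of
linearly bounded degree over a related class of Henselian fields.

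The present paper removes these restrictions on the ground field. We prove the
conjecture in full over every uncountable field, and for all algebras of
linearly bounded degree over countable fields. The general case over countable
fields is not settled here; Remark \ref{open} states what remains.

\section{\bf Background and motivation}

The absolute Brauer $p$-dimension $\abrd_p(K)$ is the least integer $n\ge0$
such that the index of $\beta$ divides the $n$-th power of its order, for all
finite separable extensions $E/K$ and all $\beta\in\Br(E)_p$. It is infinite
when there is no such $n$. The field $K$ is virtually perfect if it has
characteristic zero, or characteristic $q>0$ and $[K:K^q]<\infty$. It is of
arithmetic type if, for each $p$, $\abrd_p(K)<\infty$ and its maximal
$p$-extension $K(p)$ satisfies $\abrd_p(K(p))=0$.

\medskip
{\bf Definition 1.} An algebraic $K$-algebra has linearly bounded degree (is an
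LBD-algebra) if the degrees of its elements are bounded on each
finite-dimensional $K$-subspace. It is locally finite-dimensional (LFD) if its
finitely generated subalgebras are finite-dimensional.

\medskip
{\bf Definition 2.} The $p$-power of an algebraic central division $K$-algebra
$R$ is
$$k_p(R)=\sup\{\nu_p([K(r):K]):r\in R\}\in\{0,1,\dots,\infty\}.$$

LFD-algebras are LBD, and by a theorem of Amitsur \cite{Am}, so are all
algebraic algebras over uncountable fields. The conjecture of
\cite[Sect.~2]{Ch2} reads as follows.

\begin{conj}\label{conj}
Let $K$ be a virtually perfect field with $\abrd_p(K)<\infty$ for all
$p\in\PP$, and let $R$ be an algebraic central division $K$-algebra. Then the
$p$-powers of $R$ are finite, and $R$ has a $K$-subalgebra $\widetilde R$ such
that:

{\rm (a)} $\widetilde R\cong\bigotimes_{p\in\PP}R_p$, where $R_p\in d(K)$ is a
subalgebra of $R$ of degree $p^{k_p(R)}$;

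{\rm (b)} $C_R(\widetilde R)=K$, and every {\rm LFD}-subalgebra of $R$ of at
most countable dimension embeds in $\widetilde R$ over $K$.
\end{conj}

These conclusions are known in the following cases, all due to Chipchakov.

\medskip\noindent
(2.1) (a) $R$ is LBD, and $K$ is virtually perfect of arithmetic type
\cite[Theorem~4.1]{Ch1}.

(b) $K$ is an $m$-local field whose last residue field is virtually perfect of
arithmetic type \cite[Theorem~3.1]{Ch2}.

(c) $R$ is LBD, and $K$ is a virtually perfect equicharacteristic Henselian
field with finite absolute Brauer $p$-dimensions and a residue field of
arithmetic type \cite[Theorem~3.2]{Ch2}.

(d) $R$ is LFD, and for each $p$ the Brauer $p$-dimensions of all finite
extensions of $K$, inseparable ones included, have a common finite bound
\cite[Theorem~3.1]{Ch3}.

\medskip
Some condition on $K$ is necessary, even if $K$ is uncountable. Indeed,
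\cite[Theorem~2.1]{Ch3} gives noncommutative central division LFD-algebras
whose only finite-dimensional central subalgebra is the ground field. Also, an
algebraic division algebra cannot simply be presumed LFD: the recent preprints
\cite{O} and \cite{Kh} present countable counterexamples to the Kurosh problem
for division rings. We make no use of these constructions.

The method of \cite{Ch1} and \cite{Ch2} needs two facts about $K$. The finite
extensions of its maximal prosolvable extension must have trivial Brauer
groups, and the $p$-power of $R$ must be reducible to zero by a scalar
extension inside $K(p)$. As explained in \cite[Sect.~3 and Remark~5.2]{Ch2},
both lead to open problems over general fields. Our argument needs neither.

\section{\bf Statements of the main results}

We consider the following condition on a central division $K$-algebra $R$,
where $X$ and $Y$ are independent variables.

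\medskip\noindent
(3.1) $R\otimes_KK(X,Y)$ is a division ring.

\medskip\noindent
By Lemma \ref{class}, it implies that $R$ is algebraic. It holds for every
LBD-algebra $R$, and for every algebraic $R$ when $K$ is uncountable.

\begin{theo}\label{main}
Let $K$ be a field with $\abrd_p(K)<\infty$ for all $p\in\PP$, and let $R$ be
an algebraic central division $K$-algebra. Suppose that $K$ is uncountable, or
that $R$ is an {\rm LBD}-algebra, or more generally, that $R$ satisfies
{\rm (3.1)}. Then all conclusions of Conjecture \ref{conj} hold for $R$.
\end{theo}

As $m$-local fields are uncountable, the theorem covers each case of (2.1). It
rests on a result which treats one prime at a time and is valid over any
field.

\begin{theo}\label{local}
Let $R$ be a central division algebra over a field $K$, satisfying
{\rm (3.1)}, and let $p$ be a prime with $k_p(R)<\infty$. Then:

{\rm (a)} $R=R_p\otimes_KC$, where $R_p\in d(K)$ has degree $p^{k_p(R)}$ and
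$C$ is a central division $K$-algebra with $k_p(C)=0$. Every central
$K$-subalgebra of $R$ of degree $p^{k_p(R)}$ is conjugate to $R_p$.

{\rm (b)} $\nu_p(l(R\otimes_KB))=\nu_p(l(R_p\otimes_KB))$, for every
finite-dimensional simple $K$-algebra $B$.
\end{theo}

In \cite{Ch2}, a finite extension $E/K$ is called a $p$-splitting field of $R$
if $p^{k_p(R)}$ divides $l(R_E)$. By (b), these are exactly the finite
splitting fields of $R_p$. The next theorem identifies the precise hypothesis
on the ground field.

\begin{theo}\label{sharp}
For a field $K$ and a prime $p$, the following are equivalent:

{\rm (a)} For each separable algebraic extension $E/K$, every central division
$E$-algebra satisfying {\rm (3.1)} has the form $D\otimes_EC$, with
$D\in d(E)$ and $k_p(C)=0$.

{\rm (b)} Over no separable algebraic extension of $K$ is a tensor product of
infinitely many cyclic algebras of degree $p$ a division algebra.

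\noindent Both conditions hold if $\abrd_p(K)<\infty$.
\end{theo}

Only separable extensions occur here. For this reason, virtual perfectness can
also be dropped from the structure theorem for LFD-algebras, a possibility
raised at the end of \cite[Sect.~4]{Ch2}.

\begin{coro}\label{lfd}
Let $R$ be a central division {\rm LFD}-algebra over a field $K$ with
$\abrd_p(K)<\infty$ for all $p\in\PP$. Then each finite subset of $R$ lies in a
subalgebra belonging to $d(K)$. If $[R:K]$ is at most countable, then
$R\cong\widetilde R$.
\end{coro}

The idea of the proof is to construct the Brauer class of $R_p$ before knowing
that $R_p$ exists. The tool is the normalized norm
$a\mapsto N_{K(a)/K}(a)^{1/[K(a):K]}$ on an algebra of $p$-power zero. It is an
algebraic analogue of the Fuglede--Kadison determinant \cite{FK}. We show that
it is multiplicative, although two elements need not generate a
finite-dimensional subalgebra. This uses Whitehead's lemma and a polynomial
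homotopy, as in Karoubi--Villamayor $K$-theory. The notion of a $p$-power, the
link between its finiteness and infinite tensor products, and the way of
assembling $\widetilde R$ from the $R_p$ are due to Chipchakov (see
\cite[Sect.~5]{Ch2} and \cite[Sect.~3]{Ch3}). We prove the versions that we
need.

The paper is arranged as follows. Section 4 introduces a class of Artinian
algebras closed under the operations that we use. Section 5 studies
specialization of eigenvalues and applies it to $p$-powers. The norm is
constructed in Section 6 and the Brauer class in Section 7. Section 8 produces
cyclic subalgebras after separable scalar extensions, and Section 9 completes
the proofs.

\section{\bf Preliminaries on Artinian central simple algebras}

Let $R$ be a central division $K$-algebra and $B$ a finite-dimensional simple
$K$-algebra. We use the following classical facts (see \cite[Ch.~4]{He}).

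\medskip\noindent
(4.1) (a) $R\otimes_KB^{\rm op}$ is simple Artinian and has the same centre as
$B$. The number $l(R\otimes_KB^{\rm op})$ divides $[B:K]$, with equality if and
only if $B$ embeds in $R$.

(b) If $Z\subseteq R$ is a finite field extension of $K$, then $C_R(Z)$ is a
central division $Z$-algebra and $R_Z\cong M_{[Z:K]}(C_R(Z))$.

(c) If $B\subseteq R$ and $B\in d(K)$, then $R=B\otimes_KC_R(B)$, and $C_R(B)$
is a central division $K$-algebra.

(d) (Skolem--Noether) Any two $K$-embeddings of $B$ in $R$ are conjugate.

\medskip\noindent
For the numerical part of (a), note that a simple right module over
$R\otimes_KB^{\rm op}$ has $R$-dimension $[B:K]/l(R\otimes_KB^{\rm op})$, and
that a module of $R$-dimension one amounts to a homomorphism $B\to R$.

The rank of an element $z$ of a simple Artinian ring $S$ is
$$\rk(z)={\rm length}(zS)/l(S).$$
A homomorphism $S\to S'$ of simple Artinian rings preserves ranks. Indeed, the
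diagonal matrix units of $S$ are conjugate orthogonal idempotents with sum
$1$, so their images have rank $1/l(S)$; and each element of $S$ is a sum of
some of them, multiplied on both sides by units. In particular, $l(S)$ divides
$l(S')$.

\medskip
{\bf Definition 3.} Let $a(K)$ be the class of Artinian central simple
$K$-algebras $A$ such that $M_n(A)\otimes_KK(t)$ is algebraic over the rational
function field $K(t)$, for every $n$.

\medskip
Algebras in $a(K)$ are algebraic over $K$, since linear independence is
preserved by scalar extension.

\begin{lemm}\label{class}
Let $R$ be a central division $K$-algebra.

{\rm (a)} If $R$ is {\rm LBD}, or if $R$ is algebraic and $K$ is uncountable,
then $R$ satisfies {\rm (3.1)}.

{\rm (b)} If $R$ satisfies {\rm (3.1)}, then $R\in a(K)$.
\end{lemm}

\begin{proof}
The arguments go back to \cite{Am}.

(a) If $K$ is finite, then $R=K$ by Jacobson's commutativity theorem
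\cite[Ch.~3]{He}. Let $K$ be infinite. The ring $R\otimes_KK(X,Y)$ is a central
localization of the domain $R[X,Y]$. It therefore suffices to show that each
$x\in R[X,Y]$ is algebraic over $K(X,Y)$. Assume that $x$ is not. For every
$d$, the matrix of coordinates of $1,x,\dots,x^d$ in a $K$-basis of $R$ then
has a nonzero minor $f_d\in K[X,Y]$ of order $d+1$. If $a,b\in K$ and
$f_d(a,b)\ne0$, then $x(a,b)$ has degree greater than $d$. All values $x(a,b)$
lie in the span of the coefficients of $x$, so $R$ is not LBD. If $K$ is
uncountable, there is a point $(a,b)$ at which no $f_d$ vanishes, and $x(a,b)$
is transcendental.

(b) Put $\Phi=K(t)$ and take $z\in M_n(R_\Phi)$. The monic polynomial $X-z$ is
not a zero divisor in $M_n(R_\Phi)[X]$. Hence it is invertible in the central
localization $M_n(R\otimes_K\Phi(X))$, which is simple Artinian by (3.1).
Clearing denominators gives $g(X)(X-z)=h(X)$, with $g\in M_n(R_\Phi)[X]$ and
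$0\ne h\in\Phi[X]$. Substituting $z$ for $X$ on the right yields $h(z)=0$.
\end{proof}

By Jacobson's theorem, algebraic central division algebras over finite fields
are trivial. \emph{In Sections 4--8 we henceforth assume that $K$ is
infinite.} Fix an algebraic closure $F$ of $K(t)$, and let $\Omega$ be the
algebraic closure of $K$ in $F$.

\begin{lemm}\label{closure}
Let $A\in a(K)$.

{\rm (a)} The class $a(K)$ contains $U(A)$, every central division
$K$-subalgebra of $A$, and $A\otimes_KB$ for each $B\in s(K)$. Also,
$A_E\in a(E)$ for each finite extension $E/K$.

{\rm (b)} For $\Phi=\Omega$ or $\Phi=F$, the algebra $A_\Phi$ is algebraic over
$\Phi$ and is a directed union of simple Artinian rings.
\end{lemm}

\begin{proof}
Each algebra in (a) embeds over $K$ in a matrix algebra over $A$, by the
regular representation of $B$ or $E$. Since $E(t)=E\otimes_KK(t)$, this proves
(a). The same argument gives the algebraicity in (b). The algebra
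$U(A)\otimes_KK(t)$ is an algebraic domain, hence a division ring. By
(4.1)~(a), $A_E$ is therefore simple Artinian whenever $E$ is finite over $K$
or over $K(t)$.
\end{proof}

Thus the rank is defined on $A_\Omega\subseteq A_F$. It is invariant under
conjugation, additive on orthogonal idempotents, and positive on nonzero
elements.

\section{\bf Lemmas on eigenvalues and $p$-powers}

Let $A\in a(K)$ and $z\in A_\Phi$, where $\Phi=\Omega$ or $F$. There is a unique
family of orthogonal idempotents $e_\lambda(z)$, $\lambda\in\Phi$, almost all
zero, which commute with $z$, have sum $1$, and make each
$(z-\lambda)e_\lambda(z)$ nilpotent. They lie in $\Phi[z]$ and are given by the
Chinese remainder theorem. We put
$$m_\lambda(z)=\rk e_\lambda(z).$$
This number is nonzero exactly when $\lambda$ is a root of the minimal
polynomial of $z$. We then call $\lambda$ an eigenvalue of multiplicity
$m_\lambda(z)$. If $\sigma$ is a $K$-automorphism of $\Phi$ and
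$1\otimes\sigma$ fixes $z$, then $m_{\sigma(\lambda)}(z)=m_\lambda(z)$, because
$1\otimes\sigma$ preserves ranks.

For each $c\in\Omega$, choose a valuation ring $O_c$ of $F$ dominating
$\Omega[t]_{(t-c)}$. Its residue field is algebraic over $\Omega$, hence equal
to $\Omega$. We denote by $\pi_c$ both the residue map $O_c\to\Omega$ and the
induced map $A\otimes_KO_c\to A_\Omega$.

\begin{lemm}\label{spec}
Let $A\in a(K)$ and $x\in A[t]$. Let $\lambda_1,\dots,\lambda_s\in F$ be the
distinct eigenvalues of $x$, and $m_1,\dots,m_s$ their multiplicities. Then:

{\rm (a)} The $\lambda_i$ are integral over $\Omega[t]$, and for all but
finitely many $c\in\Omega$, the elements $\pi_c(\lambda_i)$ are pairwise
distinct.

{\rm (b)} For all $c,\mu\in\Omega$, we have
$m_\mu(x(c))=\sum_{i:\,\pi_c(\lambda_i)=\mu}m_i$.
\end{lemm}

\begin{proof}
(a) As $x$ is algebraic over $K(t)$, all its powers lie in $V\otimes_KK(t)$,
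for some finite-dimensional subspace $V$ of $A$. They also lie in $A[t]$, hence
in $V[t]$. So $K[t][x]$ is a finitely generated $K[t]$-module, and $x$
satisfies a monic polynomial over $K[t]$. This proves the integrality. The
nonzero integral element $\prod_{i\ne j}(\lambda_i-\lambda_j)$ divides some
nonzero $h\in\Omega[t]$ in the integral closure of $\Omega[t]$. The residues
$\pi_c(\lambda_i)$ are distinct whenever $h(c)\ne0$.

(b) Write the minimal polynomial of $x$ over $F$ as $\prod_\mu f_\mu$, where
$f_\mu$ collects the factors $T-\lambda_i$ with $\pi_c(\lambda_i)=\mu$. If
$\pi_c(\lambda_i)\ne\pi_c(\lambda_j)$, then $\lambda_i-\lambda_j$ is a unit of
$O_c$. Hence the $f_\mu$ are pairwise comaximal in $O_c[T]$, and the
idempotents
$$\varepsilon_\mu=\sum_{i:\,\pi_c(\lambda_i)=\mu}e_{\lambda_i}(x)$$
belong to $O_c[x]$. Applying $\pi_c$ to $f_\mu(x)\varepsilon_\mu=0$, we see
that $(x(c)-\mu)\pi_c(\varepsilon_\mu)$ is nilpotent. Therefore
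$\pi_c(\varepsilon_\mu)=e_\mu(x(c))$.

It remains to show that an idempotent $\varepsilon\in A\otimes_KO_c$ has the
same rank as $\varepsilon_0=\pi_c(\varepsilon)$. Since $\Omega\subset O_c$, we
can form
$$z=\varepsilon\varepsilon_0+(1-\varepsilon)(1-\varepsilon_0)\in A\otimes_KO_c.$$
Then $\varepsilon z=z\varepsilon_0$ and $\pi_c(z)=1$. A nonzero $y\in A_F$ can
be multiplied by a scalar so that its coordinates in a $K$-basis of $A$ lie in
$O_c$ and one of them equals $1$. In that case $\pi_c(zy)=\pi_c(y)\ne0$. Thus
$z$ is not a left zero divisor in $A_F$. Being algebraic, it is invertible, so
$\varepsilon$ and $\varepsilon_0$ are conjugate.
\end{proof}

\begin{lemm}\label{subfield}
Let $R\in a(K)$ be a division algebra and $E/K$ a finite extension. Then $R$
contains a finite separable extension $M$ of $K$ such that $l(R_E)$ divides
$[M:K]$.
\end{lemm}

\begin{proof}
Suppose first that $E=K(\theta)\subset\Omega$. Take an idempotent $e\in R_E$ of
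rank $1/l(R_E)$, and write $e=x(\theta)$ with $x\in R[t]$. Since
$R\otimes_KK(t)$ is a division ring, the minimal polynomial of $x$ over $K(t)$
is irreducible. Its $s$ distinct roots are conjugate, so each has multiplicity
$1/s$. By Lemma \ref{spec}~(b), $m_1(e)=1/l(R_E)$ is an integer multiple of
$1/s$; that is, $l(R_E)\mid s$. As $K$ is infinite, Lemma \ref{spec} also gives
$c\in K$ for which $x(c)\in R$ has exactly $s$ eigenvalues. The maximal
separable subextension $M$ of $K(x(c))/K$ then has degree $s$.

In general, write $E=E_0(\theta_1,\dots,\theta_n)$ with $E_0/K$ separable, and
use induction on $n$. If $n=0$, then $E/K$ is simple. Let $n>0$, and put
$E'=E_0(\theta_1,\dots,\theta_{n-1})$ and $S=U(R_{E'})$. By the first case and
(4.1)~(b), there is a finite separable extension $M'/E'$ such that
$l(S\otimes_{E'}E)$ divides $[M':E']=l(S\otimes_{E'}M')$. Hence
$l(R_E)\mid l(R_{M'})$. Let $M_0'$ be the maximal separable subextension of
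$M'/K$. The field $M'$ is both separable and purely inseparable over
$M_0'(\theta_1,\dots,\theta_{n-1})$, so these two fields coincide. The
inductive hypothesis applies to $M'$.
\end{proof}

For $A\in a(K)$ and $p\in\PP$, we now put
$$k_p(A)=\sup\{\nu_p(l(A_E)):[E:K]<\infty\}.$$
By Lemma \ref{subfield} and (4.1)~(b), this agrees with Definition~2 when $A$
is a division algebra. The lemma also shows that the supremum is unchanged if
$E/K$ is required to be Galois. The numbers $l(A_E)$ increase with $E$ in the
sense of divisibility. Consequently, for a finite extension $E/K$ and
$B\in s(K)$,
\begin{equation}\tag{5.1}
\begin{gathered}
k_p(A_E)=k_p(A),\qquad k_p(A\otimes_KB)=k_p(A)+\nu_p(\deg B),\\
k_p(A)=\nu_p(l(A))+k_p(U(A)).
\end{gathered}
\end{equation}

\begin{rema}
For a division algebra $R\in a(K)$, (5.1) gives
$k_p(R)=\nu_p(l(R_E))+k_p(U(R_E))$. Thus \cite[Lemma~5.1]{Ch2} holds without
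its hypothesis on the maximal prosolvable extension of $K$. This answers a
question in \cite[Remark~5.2]{Ch2}.
\end{rema}

\section{\bf A multiplicative norm on algebras of $p$-power zero}

Fix $p\in\PP$, and let $\Zp$ be the ring of rational numbers with denominators
prime to $p$. For a field $E$, put $E^*_{(p)}=E^*\otimes_{\mathbb Z}\Zp$. We
write this group multiplicatively, with $\lambda^m=\lambda\otimes m$. Since
$\Zp$ is flat over $\mathbb Z$, $K^*_{(p)}$ is a subgroup of $\Omega^*_{(p)}$.

Let $A\in a(K)$ and $k_p(A)=0$. All ranks in $A_\Omega$ lie in $\Zp$, so we may
define
$$N_A(a)=\prod_{\lambda\in\Omega^*}\lambda^{m_\lambda(a)}\in\Omega^*_{(p)},
\qquad a\in A^*.$$
Clearly, $N_A(\lambda)=\lambda\otimes1$ for $\lambda\in K^*$.

\begin{lemm}\label{norm}
{\rm (a)} $N_A$ is a group homomorphism from $A^*$ to $K^*_{(p)}$.

{\rm (b)} Let $A'\in a(K')$ with $k_p(A')=0$, and let $\varphi\colon A\to A'$
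be a ring homomorphism with $\varphi(K)\subseteq K'$. Then
$N_{A'}(\varphi(a))=\varphi(N_A(a))$ for all $a\in A^*$.
\end{lemm}

\begin{proof}
(a) Ranks in $M_2(A)_\Omega$ lie in $\frac12\Zp$. For $z\in GL_2(A)$, put
$\delta(z)=\prod_\lambda\lambda^{2m_\lambda(z)}\in\Omega^*_{(p)}$. Then
$\delta({\rm diag}(a,b))=N_A(a)N_A(b)$. We first prove the following.

\medskip\noindent
(6.1) If $x\in GL_2(A[t])$, then $\delta(x(0))=\delta(x(1))$.

\medskip
Apply Lemma \ref{spec} to $M_2(A)$ and $x$. Taking a point $c$ at which the
$\pi_c(\lambda_i)$ are distinct, we see that each $m_i$ is a rank in
$M_2(A)_\Omega$. Thus $2m_i\in\Zp$. The lemma applies to $x^{-1}$ as well, so
both $\lambda_i$ and $\lambda_i^{-1}$ are integral over $\Omega[t]$.

Divide the $\lambda_i$ into orbits under ${\rm Aut}(F/\Omega(t))$. On an orbit
$I$ the multiplicity has a constant value $m_I$. The product $w_I$ of the
elements of $I$ is fixed by this group, so some positive power of $w_I$ lies in
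$\Omega(t)$. That power and its inverse are integral over $\Omega[t]$, so it
belongs to $\Omega[t]^*=\Omega^*$. Hence $w_I\in\Omega^*$. For $c=0,1$, Lemma
\ref{spec}~(b) now gives
$$\delta(x(c))=\prod_i\pi_c(\lambda_i)^{2m_i}
=\prod_I\pi_c(w_I)^{2m_I}=\prod_Iw_I^{2m_I}.$$
The last expression does not depend on $c$, which proves (6.1).

Let $a,b\in A^*$. With $E_{12}$ and $E_{21}$ denoting the elementary matrices,
put
$$y(t)=E_{12}(ta)E_{21}(-ta^{-1})E_{12}(ta)E_{12}(-t)E_{21}(t)E_{12}(-t).$$
Then $y\in GL_2(A[t])$, $y(0)=1$ and $y(1)={\rm diag}(a,a^{-1})$. The matrix
$x=y\cdot{\rm diag}(b,a)$ has $x(0)={\rm diag}(b,a)$ and
$x(1)={\rm diag}(ab,1)$. By (6.1), $N_A(ab)=N_A(a)N_A(b)$.

To locate the values of $N_A$, write $A=M_n(R)$ with $R$ a division algebra.
Then $p\nmid n$ and $k_p(R)=0$. The group $A^*$ is generated by elementary
matrices and by the matrices ${\rm diag}(r,1,\dots,1)$, $r\in R^*$. The former
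have $1$ as their only eigenvalue. If $r$ has degree $d$ and $s$ distinct
eigenvalues, then $p\nmid d$, each eigenvalue has multiplicity $1/s$, and
$N_{K(r)/K}(r)$ is the $(d/s)$-th power of their product. Therefore
$$N_A({\rm diag}(r,1,\dots,1))=N_{K(r)/K}(r)^{1/(nd)}\in K^*_{(p)}.$$

(b) Extend $\varphi|_K$ to an embedding of $\Omega$ in an algebraic closure
$\Omega'$ of $K'$. The resulting homomorphism $A_\Omega\to A'_{\Omega'}$
preserves ranks and takes $e_\lambda(a)$ to $e_{\varphi(\lambda)}(\varphi(a))$.
\end{proof}

\section{\bf The Brauer class of an algebra of finite $p$-power}

Let $L/K$ be a finite Galois extension with group $G$. Crossed products
identify $H^2(G,L^*)$ with the relative Brauer group $\Br(L/K)$. If $E/K$ is
finite and $L'/E$ is a finite Galois extension containing $L$, then the natural
map $H^2(G,L^*)\to H^2({\rm Gal}(L'/E),L'^*)$ corresponds to scalar extension
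from $K$ to $E$ (see \cite[Ch.~14]{P} or \cite[Ch.~X]{S}). As $G$ is finite and
$\Zp$ is flat, we have
\begin{equation}\tag{7.1}
H^2(G,L^*_{(p)})=H^2(G,L^*)\otimes\Zp=\Br(L/K)_p.
\end{equation}

\begin{lemm}\label{brauer}
To each $A\in a(K)$ with $k_p(A)<\infty$ one can attach a class
$\alpha_p(A)\in\Br(K)_p$ so that:

{\rm (a)} $\alpha_p(A_E)=\alpha_p(A)_E$, for every finite extension $E/K$;

{\rm (b)} $\alpha_p(A\otimes_KB)=\alpha_p(A)+[B]_p$, for every $B\in s(K)$; in
particular, $\alpha_p(A)=\alpha_p(U(A))$;

{\rm (c)} $\alpha_p(A)=0$ if $k_p(A)=0$.
\end{lemm}

\begin{proof}
Consider pairs $(L,P)$, where $L/K$ is a finite Galois extension and $P$ is a
nonzero finitely generated right $A_L$-module. The ring $C=\End_{A_L}(P)$ is a
matrix algebra over $U(A_L)$, so it lies in $a(L)$. Call the pair suitable if
$k_p(C)=0$. Suitable pairs exist by (5.1): choose $L$ with
$\nu_p(l(A_L))=k_p(A)$, and let $P$ be simple.

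Fix a suitable pair, and put $G={\rm Gal}(L/K)$. For $\sigma\in G$, the twist
of $P$ by the automorphism $1\otimes\sigma$ of $A_L$ has the same length as
$P$, and is therefore isomorphic to $P$. Hence there is a bijection
$u_\sigma\colon P\to P$ which is $A$-linear and $\sigma$-semilinear over $L$.
The elements $c_{\sigma,\tau}=u_\sigma u_\tau u_{\sigma\tau}^{-1}$ lie in $C^*$
and satisfy
$$c_{\sigma,\tau}\,c_{\sigma\tau,\rho}
=(u_\sigma c_{\tau,\rho}u_\sigma^{-1})\,c_{\sigma,\tau\rho}.$$
Conjugation by $u_\sigma$ is an automorphism of $C$ inducing $\sigma$ on $L$.
By Lemma \ref{norm}~(b), $N_C(u_\sigma cu_\sigma^{-1})=\sigma(N_C(c))$ for
$c\in C^*$. Since $N_C$ is multiplicative, $N_C(c_{\sigma,\tau})$ is a
$2$-cocycle of $G$ in $L^*_{(p)}$. We define $\alpha_p(A)$ to be its class
under (7.1), and check that this does not depend on the choices.

Any other choice of the $u_\sigma$ has the form $a_\sigma u_\sigma$ with
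$a_\sigma\in C^*$. It changes the cocycle by the coboundary of
$\sigma\mapsto N_C(a_\sigma)$. Next, $P=P_0^n$ with $P_0$ simple, and $(L,P_0)$
is suitable by (5.1). If the maps $u_\sigma$ chosen for $P_0$ act diagonally on
$P$, then Lemma \ref{norm}~(b), applied to the diagonal embedding
$\End(P_0)\to\End(P)$, shows that the two cocycles are equal. So the class does
not depend on $P$.

Let now $E/K$ be finite, and let $L'/E$ be a finite Galois extension containing
$L$. The $A_{L'}$-module $P'=P\otimes_LL'$ has endomorphism ring
$C\otimes_LL'$. By (5.1), $(L',P')$ is a suitable pair for $A_E$. For
$\sigma\in{\rm Gal}(L'/E)$, take $u'_\sigma=u_{\sigma|_L}\otimes\sigma$. Then
$c'_{\sigma,\tau}=c_{\sigma|_L,\tau|_L}\otimes1$. By Lemma \ref{norm}~(b), the
class defined by $(L',P')$ is the image in $\Br(E)$ of the class defined by
$(L,P)$. For $E=K$ this proves independence of $L$, and for general $E$ it
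proves (a).

For (b), enlarge $L$ so that it splits $B$, and let $W$ be a simple right
$B_L$-module. Then $\End_{B_L}(W)=L$. Choose semilinear maps $v_\sigma$ on $W$
as above, and put $b_{\sigma,\tau}=v_\sigma v_\tau v_{\sigma\tau}^{-1}\in L^*$.
The algebra $\End_B(W)$ is Brauer equivalent to $B$ and has dimension
$[L:K]^2$. It therefore equals the crossed product $\bigoplus_\sigma Lv_\sigma$,
so $b_{\sigma,\tau}$ represents $[B]$. The $(A\otimes_KB)_L$-module
$P\otimes_LW$ has endomorphism ring $C$, and the maps $u_\sigma\otimes v_\sigma$
give the elements $c_{\sigma,\tau}b_{\sigma,\tau}$. Applying $N_C$ proves (b).

Finally, if $k_p(A)=0$, then $(K,A)$ is suitable. This proves (c).
\end{proof}

\section{\bf Cyclic subalgebras after separable scalar extensions}

The lemmas of this section serve two purposes. They show that $p$-powers are
finite over the fields of Theorem \ref{main}, and that $\alpha_p(R)\ne0$ for a
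division algebra $R$ of finite positive $p$-power.

\begin{lemm}\label{cyclic}
Let $R\in a(K)$ be a division algebra with $k_p(R)>0$. Then there is a finite
separable extension $Z/K$ such that $\nu_p(l(R_Z))=\nu_p([Z:K])$ and $U(R_Z)$
contains a cyclic central $Z$-subalgebra of degree $p$.
\end{lemm}

\begin{proof}
By Lemma \ref{subfield}, $R$ contains a finite separable extension $M/K$ with
$a:=\nu_p([M:K])>0$. Let $L$ be its Galois closure and $H_0$ a Sylow
$p$-subgroup of ${\rm Gal}(L/M)$. Since $a>0$, $H_0$ has index $p$ in some
$p$-subgroup $H_1$ of ${\rm Gal}(L/K)$. Let $M'$ and $E$ be the fixed fields of
$H_0$ and $H_1$. Then $M'/E$ is cyclic of degree $p$, and $\nu_p([E:K])=a-1$.

Put $S=U(R_E)$. By (4.1), $\nu_p(l(R_E))\le a-1$, whereas
$\nu_p(l(R_{M'}))\ge\nu_p(l(R_M))=a$. Moreover, the quotient
$l(R_{M'})/l(R_E)=l(S\otimes_EM')$ divides $p$. Hence it equals $p$, and
\begin{equation}\tag{8.1}
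\nu_p(l(R_E))=\nu_p([E:K]).
\end{equation}
By (4.1)~(a), we may regard $M'$ as an $E$-subalgebra of $S$. By (4.1)~(d),
conjugation by some $u\in S^*$ induces a generator of ${\rm Gal}(M'/E)$. We
claim the following.

\medskip\noindent
(8.2) There are a finite separable extension $J$ of $E$ in $S$ and an element
$w\in S^*$, such that $w^p\in J$ and conjugation by $w$ induces an automorphism
of $J$ of order $p$.

\medskip
Suppose that $p\ne{\rm char}(K)$. If ${\rm char}(K)=q>0$, replace $u$ by a
power $u^{q^n}$ which is separable over $E$; it still induces a generator of
${\rm Gal}(M'/E)$. As $u^p$ centralizes $M'$, we can take $J=M'(u^p)$ and
$w=u$.

Suppose that $p={\rm char}(K)$. Here we use the argument of the
Noether--Jacobson theorem. Since $u^p$ centralizes $M'$ and $u$ does not, we
have $u\notin E(u^p)$, so $u$ is inseparable over $E$. Let $w$ be the last
inseparable term of the sequence $u,u^p,u^{p^2},\dots$. Then $E(w^p)/E$ is
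separable and $w\notin E(w^p)$. By (4.1)~(b), $w$ is a noncentral element of
$S'=C_S(E(w^p))$. Conjugation by $w$ is thus an automorphism $\tau\ne1$ of $S'$
with $(\tau-1)^p=\tau^p-1=0$. Choose $y_0\in S'$ such that $y_1=(\tau-1)y_0$ is
nonzero and fixed by $\tau$. Then $y=y_0y_1^{-1}$ satisfies $\tau(y)=y+1$. The
same equation holds for each $y^{p^n}$, so we may assume $y$ separable over
$E$. Now $J=E(w^p,y)$ has the properties required in (8.2).

Let $Z$ be the subfield of $J$ fixed by conjugation by $w$. Then $Z/K$ is
separable, $w^p\in Z$, and $J$ and $w$ generate a cyclic $Z$-algebra of degree
$p$ in $C_S(Z)$. By (4.1)~(b), $C_S(Z)\cong U(R_Z)$ and $l(R_Z)=l(R_E)[Z:E]$.
In view of (8.1), this completes the proof.
\end{proof}

\begin{lemm}\label{tower}
Let $R\in a(K)$ be a division algebra. There exist a finite or infinite tower
$K=Z_0\subseteq Z_1\subseteq\cdots$ of finite separable extensions of $K$ and
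decompositions
$$U(R_{Z_s})\cong D_s\otimes_{Z_s}C_s,$$
where $D_0=K$, $C_0=R$, and for $s>0$,
$D_s=(D_{s-1}\otimes_{Z_{s-1}}Z_s)\otimes_{Z_s}B_s$ with $B_s$ cyclic of degree
$p$ over $Z_s$. If $k_p(R)=\infty$, the tower is infinite. Otherwise, it ends
at an index $s$ with $k_p(C_s)=0$.
\end{lemm}

\begin{proof}
Suppose that stage $s$ has been constructed and $k_p(C_s)>0$. Lemma
\ref{cyclic}, applied to $C_s\in a(Z_s)$, and (4.1)~(c) give a finite separable
extension $Z/Z_s$ with
$$C_s\otimes_{Z_s}Z\cong M_n(B\otimes_ZC),\qquad\nu_p(n)=\nu_p([Z:Z_s]).$$
Here $B\otimes_ZC$ is a central division $Z$-algebra and $B$ is cyclic of
degree $p$. Put $D=(D_s\otimes_{Z_s}Z)\otimes_ZB$ and $j=l(D\otimes_ZC)$. By
(4.1)~(a), $j$ divides $[D_s:Z_s]=p^{2s}$. On the other hand,
$nj=l(U(R_{Z_s})\otimes_{Z_s}Z)$ divides $[Z:Z_s]$, so $p\nmid j$. Thus $j=1$,
and $Z,B,D,C$ form stage $s+1$.

By (5.1), $k_p(R)=\nu_p(l(R_{Z_s}))+s+k_p(C_s)$ at every stage. Hence the
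process stops if and only if $k_p(R)$ is finite.
\end{proof}

\begin{coro}\label{detect}
Let $R\in a(K)$ be a division algebra.

{\rm (a)} If $0<k_p(R)<\infty$, then $\alpha_p(R)\ne0$.

{\rm (b)} If $\abrd_p(K)<\infty$, then $k_p(R)<\infty$.
\end{coro}

\begin{proof}
For $s>0$, the division algebra $D_s$ of Lemma \ref{tower} has exponent $p$ and
index $p^s$. Hence $s\le\abrd_p(K)$, which proves (b). In case (a), the tower
ends at some $s>0$, and Lemma \ref{brauer} gives
$\alpha_p(R)_{Z_s}=[D_s]+\alpha_p(C_s)=[D_s]\ne0$.
\end{proof}

\section{\bf Proofs of the main results}

Algebras over finite fields may be disregarded, as noted in Section 4. By Lemma
\ref{class}, the algebras in our theorems belong to $a(K)$. We prove Theorem
\ref{local} for every division algebra $R\in a(K)$.

\begin{proof}[Proof of Theorem \ref{local}]
(a) Put $k=k_p(R)$, and let $D\in d(K)$ represent $\alpha_p(R)$. The degree of
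$D$ is a power of $p$. Choose a finite extension $M$ of $K$ in $R$ with
$\nu_p([M:K])=k$. By (4.1)~(b) and (5.1), $k_p(U(R_M))=0$. Lemma \ref{brauer}
then shows that $M$ splits $D$, whence $\nu_p(\deg D)\le k$.

Let $C=U(R\otimes_KD^{\rm op})$. It has finite $p$-power, and $\alpha_p(C)=0$
by Lemma \ref{brauer}~(b). Corollary \ref{detect}~(a) yields $k_p(C)=0$. The
algebra $R\otimes_KD^{\rm op}\otimes_KD$ is a matrix algebra both over $R$ and
over $D\otimes_KC$. Therefore $D\otimes_KC\cong M_j(R)$ for some $j$, and $j$
is a power of $p$ by (4.1)~(a). Comparing $p$-powers, we obtain
$$\nu_p(j)+k=\nu_p(\deg D)\le k.$$
Thus $j=1$, $\deg D=p^k$ and $R\cong D\otimes_KC$. We let $R_p$ be the image of
$D$ in $R$.

If $D'\in d(K)$ is any subalgebra of $R$ of degree $p^k$, then
$k_p(C_R(D'))=0$, by (4.1)~(c) and (5.1). Hence $[D']=\alpha_p(R)=[R_p]$. So
$D'\cong R_p$, and these subalgebras are conjugate by (4.1)~(d).

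(b) Part (a) and (5.1) show that, for any field $Z$ and any $A\in a(Z)$ of
finite $p$-power,
$$\nu_p(l(A))=k_p(A)-\nu_p(\ind\alpha_p(A)).$$
Let $Z$ be the centre of $B$. The algebras $R\otimes_KB$ and $R_p\otimes_KB$
lie in $a(Z)$. Both have $p$-power $k+\nu_p(\deg B)$ and class
$[R_p]_Z+[B]_p$, where $B$ is viewed as a member of $s(Z)$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All $p$-powers of $R$ are finite, by Corollary \ref{detect}~(b). Let
$p_1<p_2<\cdots$ be the primes. Apply Theorem \ref{local} to $R$ and $p_1$,
then to the centralizer of $R_{p_1}$ and $p_2$, and so on. By (5.1), removing
the factor belonging to one prime leaves the $p$-powers at the other primes
unchanged. We obtain decompositions
$$R=T_n\otimes_KC_R(T_n),\qquad T_n=R_{p_1}\otimes_K\cdots\otimes_KR_{p_n},$$
with $\deg R_p=p^{k_p(R)}$ and $k_p(C_R(T_n))=0$ for $p\le p_n$. The union
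$\widetilde R$ of the $T_n$ satisfies Conjecture \ref{conj}~(a). An element of
$C_R(\widetilde R)=\bigcap_nC_R(T_n)$ has a degree divisible by no prime, so
$C_R(\widetilde R)=K$.

Let $\Delta$ be a finite-dimensional $K$-subalgebra of $R$; it is a division
algebra. Choose $n$ so that no prime divisor of $[\Delta:K]$ exceeds $p_n$. For
$p\le p_n$, Theorem \ref{local}~(b), applied to $T_n$ and to $R$, gives
$$\nu_p(l(T_n\otimes_K\Delta^{\rm op}))=\nu_p(l(R_p\otimes_K\Delta^{\rm op}))
=\nu_p(l(R\otimes_K\Delta^{\rm op}))=\nu_p([\Delta:K]).$$
By (4.1)~(a), $l(T_n\otimes_K\Delta^{\rm op})=[\Delta:K]$, and $\Delta$ embeds
in $T_n$.

An LFD-subalgebra of at most countable dimension is the union of a chain
$\Delta_1\subseteq\Delta_2\subseteq\cdots$ of finite-dimensional subalgebras.
Choose embeddings $\varphi_i\colon\Delta_i\to\widetilde R$. By (4.1)~(d), we
may successively compose $\varphi_{i+1}$ with an inner automorphism of
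$\widetilde R$ so that it extends $\varphi_i$. The union of these maps is the
required embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that $R=\bigotimes_{s\ge1}B_s$ is a division algebra over a separable
algebraic extension $E$ of $K$, with each $B_s$ cyclic of degree $p$. Then $R$
is central and LFD, so it satisfies (3.1), and $k_p(R)=\infty$. By (5.1), it
has no decomposition as in (a). Thus (a) implies (b). Moreover, for each $n$,
the algebras $B_1,\dots,B_n$ are defined over a finite subextension of $E/K$.
Their tensor product over that field is a division algebra of exponent $p$ and
index $p^n$. Hence $\abrd_p(K)=\infty$, which shows that (b) holds when
$\abrd_p(K)$ is finite.

Conversely, let $E$ and $R$ violate (a). By Theorem \ref{local},
$k_p(R)=\infty$, so Lemma \ref{tower} gives an infinite tower over $E$. The
field $Z=\bigcup_sZ_s$ is separable over $K$. The tensor product over $Z$ of
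the algebras $B_s\otimes_{Z_s}Z$ is the union of the division algebras $D_s$.
Therefore (b) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lfd}]
By the proof of Theorem \ref{main} and (4.1)~(d), a finite-dimensional
subalgebra of $R$ lies in a conjugate of $T_n$, for every sufficiently large
$n$. This proves the first assertion. If $[R:K]$ is at most countable, it
follows that $R$ is the union of a chain of subalgebras $S_i\cong T_{n_i}$,
with $n_1<n_2<\cdots$. By (4.1)~(d), the isomorphisms $S_i\to T_{n_i}$ can be
chosen to extend one another. Hence $R\cong\widetilde R$.
\end{proof}

\begin{rema}\label{open}
A counterexample to Conjecture \ref{conj} must have a countable centre $K$,
and $R\otimes_KK(X,Y)$ must fail to be a division ring. We do not know whether
one exists. Condition (3.1) is used to keep matrix algebras and finite scalar
extensions of $R$ algebraic, and to make polynomial families algebraic in Lemma
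\ref{spec}; our proof does not apply without it. Nor do the theorems decide
whether the algebras that they cover are locally finite-dimensional.
\end{rema}

\end{document}
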